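\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The dendritic monotile is aperiodic]{A short proof that the dendritic monotile is aperiodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mampusti and Whittaker found a decorated hexagon that tiles the plane, but only nonperiodically, when its black curves must match and its red trees must form a connected set. We give a short, self-contained proof of their theorem. The red trees form the graph of a self-map of the triangular lattice, and connectedness says that any two orbits meet. A period is then ruled out by looking at a largest black triangle, without classifying tilings or determining the sizes of triangles. Existence comes from one explicit tiling, whose connectedness is checked on a single rhombus.
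\end{abstract}

\maketitle

\section{Introduction}

Wang \cite{Wang} asked whether one can decide if a finite set of decorated squares tiles the plane. Berger's negative answer \cite{Ber} came with the first aperiodic set of tiles, and Robinson \cite{Rob} and Penrose \cite{Pen} later showed that six tiles, and then two, are enough. Socolar and Taylor \cite{ST} brought the number down to one decorated hexagon, at the price of using its mirror image and a rule relating tiles that do not touch. Smith, Myers, Kaplan and Goodman-Strauss \cite{SMKG} have since found an aperiodic monotile that needs no decoration.

Between these last two discoveries, Mampusti and Whittaker \cite{MW} found a different mechanism. They kept the black curves of the Socolar--Taylor tile, and asked that a red tree drawn on each tile should link all the tiles into one dendrite. The purpose of this paper is to give a simple proof that this forces nonperiodicity.

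\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[gray] (30:1.5)--(90:1.5)--(150:1.5)--(210:1.5)--(270:1.5)--(330:1.5)--cycle;
\draw[red,very thick] (180:1.3)--(0:1.3) (120:1.3)--(300:1.3);
\draw[very thick,->] (-1.3,0.375)--(1.3,0.375);
\draw[very thick,->] (0,1.5) ++(210:0.375) arc (210:330:0.375);
\draw[very thick,->] (0,-1.5) ++(30:0.375) arc (30:150:0.375);
\foreach \ang/\lab in {0/E,60/NE,120/NW,180/W,240/SW,300/SE}
  \node at (\ang:1.7) {\scriptsize\lab};
\begin{scope}[xshift=5.5cm]
\draw[gray] (30:1.5)--(90:1.5)--(150:1.5)--(210:1.5)--(270:1.5)--(330:1.5)--cycle;
\draw[thick,->] (180:1.3)--(0:1.3);
\draw[thick,->,rounded corners] (120:1.3)--(0,0)--(60:1.3);
\draw[thick,->,rounded corners] (300:1.3)--(0,0)--(240:1.3);
\end{scope}
\end{tikzpicture}
\caption{The monotile, and its black curves after straightening. The arrows are determined by the offsets and are not an extra decoration.}
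\label{fig:tile}
\end{figure}

The monotile is the regular hexagon of Figure \ref{fig:tile}, whose edges we name by compass points. It carries three disjoint black curves. A straight one runs from W to E, and two corners run from NW to NE and from SE to SW. Travelling in these directions, each curve passes the midpoint of a tile edge at a fixed distance to the left. The red tree reaches exactly the edges W, NW, SE and E. As in \cite{MW}, two trees that reach a common edge join there, so we may draw them through the midpoints. The handedness of the picture is immaterial, since we can reflect the whole plane.

A \emph{tiling} is a covering of the plane by rotated and translated copies of the monotile with disjoint interiors. It is \emph{nonperiodic} if no nonzero translation preserves it, decorations included. The two rules are
\begin{itemize}
\item[\textbf{R1}:] black curves continue across every tile edge;
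\item[\textbf{R2}:] the union of the red trees is connected.
\end{itemize}
Mampusti and Whittaker introduce \textbf{R2} as a growth rule, under which each new tile must attach its tree to that of a tile already placed. For a tiling of the plane this amounts to the condition above, as they note in \cite[Section 1]{MW}.

\begin{Thm}[{\cite[Theorem 1]{MW}}]\label{main}
Tilings satisfying \textbf{R1} and \textbf{R2} exist, and all of them are nonperiodic.
\end{Thm}

Here is a sketch of our proof, which uses no outside results. In Section \ref{sec:tilings}, we send each tile to the next tile along its straight black curve. Rule \textbf{R2} says that any two orbits of this map meet. We then write down a tiling in which every orbit falls onto one line. In Section \ref{sec:proof}, we suppose that there is a period. Every orbit must meet its own translate, and this immediately excludes cycles and all infinite black curves except a line parallel to the period. A period also bounds the size of the black triangles. But in the absence of cycles, each corner of a triangle lies on a longer side, so no triangle can be largest.

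The proof in \cite{MW} is a classification. It shows that triangle sides are powers of two, excludes infinite triangles, cycles and anticycles from every legal tiling, and then treats two classes of tilings separately. None of these steps is needed here.

The closest earlier argument is that of Walton and Whittaker \cite{WW}, for a different hexagon with the same black curves and a rule involving charges. They direct the curves as we do, and observe that the resulting graph has the tree structure of \cite{MW}. Our Lemma \ref{growth} is a form of \cite[Lemma 2.2]{WW}, and the idea of applying it to a largest triangle is also theirs. We prove it by a minimal counterexample in place of their infinite spiral. They exclude cycles using the charges, they need two further geometric arguments for infinite lines and infinite corners, and their existence proof does not address connectedness. Our contributions are to replace the first three of these arguments by the observation that an orbit meets its translate, and to give a direct proof of existence. The black pattern that we use for existence is the superposition of grids from \cite{ST}, described $2$-adically as in Lee and Moody \cite{LM}, and it belongs to the class $\mathcal{C}_1$ of \cite{MW}. A recent preprint of Ch\'eritat \cite{Che} also concerns tilings satisfying \textbf{R1}; we have not seen its full text and claim no priority over it.

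\section{Tilings arising from the monotile}\label{sec:tilings}

Regular hexagons can only tile edge to edge, so the tile centres form a triangular lattice $\Lambda$. We identify tiles with their centres and put neighbours at distance one. Rule \textbf{R1} holds exactly when every tile edge is an exit for a black curve of one tile and an entry for a black curve of the other. Straightening the curves as in Figure \ref{fig:tile}, we obtain a partition of the edges of $\Lambda$ into directed curves such that
\begin{equation}\label{local}
\text{at each lattice point, one curve goes straight and two turn left through } 2\pi/3.
\end{equation}
Conversely, \eqref{local} forces the picture at each point to be a rotation of that in Figure \ref{fig:tile}, so every such partition comes from a tiling satisfying \textbf{R1}. The straightened curves touch but never cross.

A \emph{side} is a maximal straight part $s$ of a black curve, and $|s|\le\infty$ is its length. Its forward endpoint, if there is one, is its \emph{head}. Every lattice point is interior to exactly one side, whose direction is the one not used by the corners at that point. If $s$ has a head, we write $s^+$ for the side containing that head in its interior.

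For $v\in\Lambda$, let $f(v)$ be the next lattice point along the side containing $v$ in its interior. The \emph{orbit} of $v$ is the sequence $v,f(v),f^2(v),\ldots$. Thus an orbit runs along a side $s$ to its head, continues along $s^+$, and so on. A \emph{cycle} is an orbit that returns to its starting point.

\begin{lemma}\label{orbits}
A tiling satisfying \textbf{R1} satisfies \textbf{R2} if and only if any two orbits meet.
\end{lemma}

\begin{proof}
The red tree of a tile reaches all three entries, but only the exit of the straight curve. So the trees of two tiles join exactly when one tile is the image of the other under $f$. In particular, tiles whose orbits meet are connected in red. Conversely, having orbits that meet is an equivalence relation, and it relates each $v$ to $f(v)$. Hence it relates any two tiles that are connected in red.
\end{proof}

The next fact is observed in both \cite{MW} and \cite{WW}. We include a proof for completeness.

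\begin{lemma}\label{triangles}
In a tiling satisfying \textbf{R1}, consecutive sides of a black curve have equal length. Hence each black curve is an equilateral triangle, a line, or two rays with a common endpoint.
\end{lemma}

\begin{proof}
Otherwise, choose consecutive sides $s$ and $t$, in either order, with $|t|<|s|$ and $|t|$ minimal. Let $u$ be the interior point of $s$ at distance $|t|$ from their common corner. The side $t'$ at the other end of $t$ points towards $u$. It cannot cross $s$. Nor can it end at $u$, because the side beyond it would then overlap $s$. So $|t'|<|t|$, contradicting minimality.

A curve with a finite side therefore closes up after three turns, and a curve with no finite side turns at most once.
\end{proof}

We now construct a tiling.

\begin{prop}\label{existence}
There is a tiling satisfying \textbf{R1} and \textbf{R2}.
\end{prop}

\begin{proof}
Work in the plane $x+y+z=0$ of $\R^3$, scaled so that $(3,-3,0)$ has length one, and take
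\[
\Lambda=\{(x,y,z)\in\Z^3 : x+y+z=0,\ (x,y,z)\equiv(0,1,2) \bmod 3\}.
\]
Each integer $k$ labels one lattice line $L_k$, namely $x=k$, $y=k$ or $z=k$ according as $k\equiv0$, $1$ or $2 \bmod 3$. The \emph{level} of $L_k$ is the exponent of $2$ in $k$, and $L_0$ has infinite level. Put $\sigma v=-2v$. Since $-2\equiv1 \bmod 3$, we have $\sigma L_k=L_{-2k}$, and $\sigma\Lambda$ consists of the points of $\Lambda$ whose coordinates are all even.

The lines of level $0$ are every second line in each direction. No three are concurrent, as three odd numbers cannot sum to zero. So they form the kagome pattern of hexagons and unit triangles: each lattice edge on these lines belongs to exactly one of the triangles, and each crossing point is a corner of two. As black curves, take the images of these triangles under $\sigma^n$ for all $n\ge0$, directed anticlockwise, together with $L_0$, directed either way. The map $\sigma^n$ carries the lines of level $0$ onto those of level $n$, so every lattice edge is used exactly once.

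To check \textbf{R1}, let $v\in\Lambda$. Since $v\neq0$, there is an $n$ with $v\in\sigma^n\Lambda\setminus\sigma^{n+1}\Lambda$. Two of the lines through $v$ have level $n$, and they carry two corners at $v$. The third has higher level, so any corners on it belonging to its own curves lie in $\sigma^{n+1}\Lambda$. Its curve therefore goes straight through $v$, and \eqref{local} holds. We also see that an orbit moves to a line of higher level whenever it turns. So there are no cycles, and every orbit is unbounded.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.5]
\fill[gray!20] (0,0.333)--(-0.866,-0.167)--(0,-0.667)--(0.866,-0.167)--cycle;
\draw (0,-1.15)--(0,1.75) node[above] {$L_0$};
\draw[thick,->] (-0.866,-0.167)--(0,0.333);
\draw[thick,->] (0,0.333)--(0.866,-0.167);
\draw[thick,->] (1.732,0.333)--(0,-0.667);
\draw[thick,->] (0,-0.667)--(-1.732,0.333);
\draw[thick,->] (-3.464,-0.667)--(0,1.333);
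\draw[thick,->] (0,1.333)--(3.464,-0.667);
\fill (0,0) circle (0.025);
\node[right] at (0,0) {\scriptsize $0$};
\node at (-0.33,-0.17) {$Q$};
\node[above right] at (0,0.333) {$a$};
\node[below left] at (-0.866,-0.167) {$b$};
\node[below right] at (0.866,-0.167) {$c$};
\node[below right] at (0,-0.667) {$\sigma a$};
\node[above right] at (1.732,0.333) {$\sigma b$};
\node[above left] at (-1.732,0.333) {$\sigma c$};
\node[above right] at (0,1.333) {$\sigma^2a$};
\end{tikzpicture}
\caption{The rhombus $Q$. Every orbit that starts on one of the sides shown reaches $L_0$.}
\label{fig:rhombus}
\end{figure}

To check \textbf{R2}, consider $a=(0,1,-1)\in L_0$ and its neighbours $(-3,1,2)$ and $(3,-2,-1)$. The edges joining them to $a$ have level $0$, so they are sides. They are mirror images in $L_0$, so by Figure \ref{fig:tile} one enters $a$ and the other leaves it. Name the two neighbours $b$ and $c$ so that these sides are $[b,a]$ and $[a,c]$, with heads $a$ and $c$. Since $a+b+c=0$,
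\begin{equation}\label{midpoints}
c \text{ is the midpoint of } \sigma[b,a], \qquad b \text{ is the midpoint of } \sigma[a,c];
\end{equation}
see Figure \ref{fig:rhombus}. The map $\sigma$ preserves the direction of triangles. So for every $n\ge0$, the head of the side $\sigma^n[b,a]$ lies on $L_0$, and the head of $\sigma^n[a,c]$ is interior to $\sigma^{n+1}[b,a]$. Hence an orbit that starts in the interior of any of these sides reaches $L_0$.

Let $Q$ be the rhombus with vertices $a,b,\sigma a,c$. By \eqref{midpoints}, each lattice point on the boundary of $\sigma^nQ$ lies on $L_0$ or in the interior of one of the sides just considered. The origin is interior to $Q$, so any given $v\in\Lambda$ lies in some $\sigma^nQ$. The orbit of $v$ is an unbounded path along lattice edges, so it visits a lattice point on the boundary of this rhombus, and therefore reaches $L_0$. Any two orbits in $L_0$ meet, and Lemma \ref{orbits} gives \textbf{R2}.
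\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to rule out a period. We need one lemma, which is adapted from \cite[Lemma 2.2]{WW}.

\begin{lemma}\label{growth}
If a tiling satisfies \textbf{R1} and has no cycle, then $|s^+|>|s|$ for every finite side $s$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.2]
\fill[gray!20] (0,0)--(2,0)--(1,-1.732)--cycle;
\draw[thick,->] (-1.3,0)--(2,0);
\draw[thick,->] (2.35,0.606)--(1,-1.732);
\draw[thick,->] (1.35,-2.338)--(0,0);
\draw[gray,thick] (2,0)--(1.65,0.606);
\draw[gray,thick] (1,-1.732)--(1.8,-1.732);
\draw[gray,thick] (0,0)--(-0.35,-0.606);
\node[above] at (0,0) {$u$};
\node[right] at (2.05,-0.05) {$v$};
\node[left] at (0.95,-1.78) {$w$};
\node[above] at (1,0) {$s$};
\node[right] at (1.5,-0.9) {$s^+$};
\node[left] at (0.55,-1.05) {$s^{++}$};
\end{tikzpicture}
\caption{A minimal bad side $s$ closes up into a cycle.}
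\label{fig:cycle}
\end{figure}

\begin{proof}
If a side $s$ has a head, this point divides $s^+$ into two arms. One arm makes the angle $\pi/3$ with $s$, and by Figure \ref{fig:tile} it lies to the right of $s$. Let $r(s)$ be its length, and call $s$ \emph{bad} if $r(s)<|s|$. A finite side with $|s^+|\le|s|$ is bad, so it suffices to show that there are no bad sides.

Suppose that $s$ is bad, with $r=r(s)$ minimal. Let $v$ be its head, let $w$ be the far end of the arm, and let $u$ be the interior point of $s$ at distance $r$ from $v$. Then $uvw$ is an equilateral triangle, labelled clockwise; see Figure \ref{fig:cycle}.

The curve containing $s^+$ has a corner at $w$. By Lemma \ref{triangles}, its other side at $w$ has length $|s^+|>r$. This side cannot point towards $u$, or it would cross $s$. So, travelling from $v$ to $w$, the curve turns left at $w$. This means that $w$ is the head of $s^+$, and that $s^{++}$ lies along the line $wu$. Since $s^{++}$ cannot cross $s$, we have
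\[
r(s^+)\le r<|s^+|.
\]
Thus $s^+$ is bad. By minimality $r(s^+)=r$, so $s^{++}$ has an endpoint at $u$. The same reasoning, applied to the minimal bad side $s^+$, shows that $u$ is the head of $s^{++}$. The orbit of $u$ therefore runs to $v$, then to $w$, then back to $u$. This is a cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{existence}. Suppose that a tiling satisfies \textbf{R1} and \textbf{R2} and has a period $p\ne0$. Translation by $p$ commutes with $f$, and by Lemma \ref{orbits} every orbit meets its translate by $p$.

There is no cycle. Indeed, two cycles that meet have the same points, and a finite nonempty set cannot be invariant under $p$.

Next, suppose that $s$ is a side with no head. An orbit that starts in the interior of $s$ stays there, so $s$ and $s+p$ share an interior lattice point. Hence $s=s+p$, and $s$ is a line parallel to $p$. By Lemma \ref{triangles}, every black curve other than a triangle has a side with no head. So every side that is not parallel to $p$ belongs to a triangle; in particular, triangles exist.

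Since black curves do not cross, two triangles are either nested or have disjoint interiors. A triangle and its translate by $p$ cannot be nested, so every triangle has inradius at most $|p|/2$. Side lengths are integers, so there is a largest triangle. As $s$ ranges over its three sides, $s^+$ takes all three lattice directions, and we choose $s$ with $s^+$ not parallel to $p$. Then $s^+$ belongs to a triangle, and Lemma \ref{growth} says that this triangle is larger. This contradiction completes the proof.
\end{proof}

\section{Two consequences of the proof}

We close by noting that both halves of the argument give slightly more than Theorem \ref{main}.

\begin{remark}
A tiling satisfying \textbf{R1} is nonperiodic as soon as its red trees form finitely many components. A period would permute the components, so some nonzero multiple $p$ of it would fix each of them. By the proof of Lemma \ref{orbits}, every orbit would meet its translate by $p$, and this is the only use of \textbf{R2} in Section \ref{sec:proof}.
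\end{remark}

\begin{remark}
There are infinitely many non-congruent tilings satisfying both rules. In the tiling of Proposition \ref{existence}, translate the tiles with $x>0$ by $2^j(0,3,-3)$, where $j\ge0$. The tiles on $L_0$ are all translates of one another, so \textbf{R1} still holds, and every orbit still reaches $L_0$. The two triangles with a corner at $(0,y,-y)$ now have the levels of $L_y$ and $L_{y-3\cdot2^j}$. These agree exactly when $2^j$ does not divide $y$. So the smallest triangle that faces one of a different size across the unique infinite curve has side $2^j$, and the tiling determines $j$.
\end{remark}

\end{document}
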